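\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\T{{\mathcal T}}
\def\G{{\mathcal G}}
\def\CC{{\mathcal C}}
\def\FF{{\mathcal F}}
\def\PP{{\mathcal P}}
\def\Sep{{\textnormal{Sep}}}
\def\Mod{{\textnormal{Mod}}}
\def\Div{{\textnormal{Div}}}
\def\ctr{{\textnormal{ctr}}}

\title{Connectivity sets and the divergence of the Weil--Petersson metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Teichm\"uller space of the once-punctured surface of genus two
has cubic divergence in the Weil--Petersson metric, as conjectured by Sultan.
We order the vertices of a CAT(0) cube complex by their supports and attach a
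connectivity set to each walk along a rank of this poset. This gives an
inequality for paths that avoid a large ball, which we transfer to the pants
graph. We also obtain a cubic lower bound for the separating curve graphs of
once-punctured surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures, and
let $\T_{g,p}$ be its Teichm\"uller space with the Weil--Petersson metric.
The {\em divergence} of a geodesic space measures the cost of going around a ball
(see \cite{DMS}). Given $0<\delta<1$ and $\gamma\geq 0$, it is the function
\begin{equation}\label{eq:div}
\Div(r)=\sup_{\substack{a,b,c\\ d(a,b)\leq r}}\ \inf_{\alpha}\ \textnormal{length}(\alpha),
\end{equation}
where $\alpha$ runs over the paths from $a$ to $b$ that avoid the open ball of centre
$c$ and radius $\delta\, d(c,\{a,b\})-\gamma$. It is {\em cubic} if, for small
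$\delta$ and large $\gamma$, it eventually lies between two positive multiples of $r^3$.

Brock \cite{Br} proved that $\T_{g,p}$ is quasi-isometric to the pants graph
$\PP(\Sigma_{g,p})$. Its coarse geometry depends on $\xi=3g-3+p$. It is
hyperbolic for $\xi\leq 2$ \cite{BrF}, relatively hyperbolic for $\xi=3$ \cite{BrM},
and thick for $\xi\geq 4$ \cite{BDM,BrM}. In the thick range the divergence is
quadratic \cite{Be,BD}, with the single exception of $\T_{2,1}$.

For this exception, Behrstock and Dru\c{t}u \cite[\S4]{BD} deduced a cubic upper bound
from the work of Brock and Masur, and asked for the exact answer. Sultan
\cite{Su1,Su2} showed that $\T_{2,1}$ is thick of order exactly two and that its
divergence is superquadratic, and he conjectured that it is cubic. To our knowledge,
no lower bound $r^{\theta}$ with $\theta>2$ was known. We prove the conjecture.

\begin{theorem}\label{thm:Main}
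The Teichm\"uller space $\T_{2,1}$ has cubic divergence in the Weil--Petersson metric.
\end{theorem}

The lower bound holds for a wider class of spaces. Let $\Sigma=\Sigma_{g,1}$ with
$g\geq2$. A bar denotes the effect of filling in the puncture, on $\Sigma$ and on its
curves, subsurfaces and mapping classes. Let $\G$ be a connected graph whose vertices are
nonempty multicurves of $\Sigma$. A {\em witness} for $\G$ is a connected essential
subsurface, other than a pair of pants, which every vertex of $\G$ intersects
essentially. Following Vokes \cite{V}, we call $\G$ a {\em twist-free multicurve graph}
if the mapping class group $\Mod(\Sigma)$ acts on it in the natural way, adjacent
vertices have bounded intersection number, and no annulus is a witness.

\begin{theorem}\label{thm:graphs}
Let $\G$ be a twist-free multicurve graph on $\Sigma_{g,1}$ such that
\begin{equation}\label{eq:half}
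\chi(\bar U)\leq 1-g\quad\hbox{for every witness }U.
\end{equation}
\begin{enumerate}
\item Let $o$ be a vertex of $\G$ and let $f$ be a mapping class such that $\bar f$ is
pseudo-Anosov. There are $\varepsilon,r_0>0$ such that, for $r\geq r_0$ and $k\geq1$,
every path from $f^{-k}o$ to $f^ko$ which stays at distance at least $r$ from $o$ has
length at least $\varepsilon r^3$.
\item Every geodesic space quasi-isometric to $\G$ has at least cubic divergence, for
all $\delta$ and $\gamma$.
\end{enumerate}
\end{theorem}

Russell and Vokes \cite{RV} proved that the separating curve graph $\Sep(\Sigma_{g,1})$
is thick of order at most two when $g\geq 3$. Theorem~\ref{thm:graphs} gives a bound in
the other direction.

\begin{cor}\label{cor:sep}
For $g\geq3$, the graph $\Sep(\Sigma_{g,1})$ has at least cubic divergence. Hence it is
not strongly thick of order at most one.
\end{cor}

Our method has parallels with two ideas in the work of Bergeron, Hohlweg and Zabrocki
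\cite{BHZ} on Coxeter groups. The first is to order elements by means of their supports, so that
the rank is the size of the support and each interval embeds in a boolean lattice.
The second is to cut a permutation into blocks at its {\em connectivity set}, the set
of positions over which no inversion passes (see also \cite{St}). The first
idea has an analogue for a cube complex, and the second for walks in the resulting poset.

Let $X$ be the vertex set of a CAT(0) cube complex of finite dimension $D\geq1$, with
its edge-path metric $d$ and a base vertex $e$. The {\em support} $S(x)$ of $x\in X$ is
the set of hyperplanes separating $x$ from $e$, and the {\em rank} of $x$ is
$|x|=|S(x)|$. Write $x\leq y$ if $S(x)\subseteq S(y)$. Any two elements have a meet
$x\wedge y$, whose support is $S(x)\cap S(y)$. We say that a pair $(x,y)$ {\em spans} a
pair $(a,b)$ if
$$
a\leq b\quad\hbox{and}\quad S(b)\setminus S(a)\subseteq S(y)\setminus S(x).
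$$
For hyperplanes, write $h\preceq h'$ if every support containing $h'$ contains $h$. Two
hyperplanes {\em cross} if they are incomparable and lie in a common support.

\begin{defin}\label{def:gauge}
Let $K,L\geq1$ be integers. A {\em strand} is a $\preceq$-chain of $L$ hyperplanes. Two
strands {\em cross} if each member of one crosses each member of the other.
A {\em gauge} on $X$ consists of a pseudometric $\omega$, a function
$\Phi:X\to\mathbb R$ and a real {\em label} $\lambda(A)$ for each strand $A$, such that:
\begin{enumerate}
\item[(G1)] $|\Phi(x)-\Phi(y)|\leq\omega(x,y)\leq K\,d(x,y)$;
\item[(G2)] if $(x,y)$ spans $(a,b)$, then $\omega(a,b)\leq\omega(x,y)+K$;
\item[(G3)] if $x,y$ have a common upper bound and $|S(y)\setminus S(x)|\geq L$, then
$\omega(x\wedge y,x)\leq K$;
\item[(G4)] if $A\subseteq S(y)\setminus S(x)$ is a strand, then
$|\lambda(A)-\Phi(x)|\leq\omega(x,y)+K$;
\item[(G5)] crossing strands have equal labels.
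\end{enumerate}
\end{defin}

For each $x$ of rank at least $n$, choose elements $z_s\leq x$ with $|z_s|=s$, and set
\begin{equation}\label{eq:F}
F_n(x)=\frac1n\sum_{s=0}^{n-1}\Phi(z_s).
\end{equation}
The combinatorial heart of the paper is that this average varies at a rate of order at most $n^{-2}$.

\begin{theorem}\label{thm:average}
Fix a gauge on $X$, set $\kappa=3KL$, and let $n\geq DL$. If $x$ and $y$ are joined by an
edge path of length $\ell$ whose vertices all have rank at least $3n$, then
$$
|F_n(x)-F_n(y)|\leq 20\kappa+36\kappa DL\,\frac{\ell}{n^2}.
$$
\end{theorem}

Polynomial lower bounds for the divergence of cube complexes were obtained earlier by
Dani and Thomas \cite{DT} and by Levcovitz \cite{L1,L2}, who settled the case of
right-angled Coxeter groups. Following successive crossings of hyperplanes is
also the idea behind the fences of \cite{L2}. Those arguments use the types or the separation
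properties of individual hyperplanes. The conditions of
Definition~\ref{def:gauge} can instead be checked on a complex known only up to
a quasi-isometry that coarsely preserves medians. We obtain such a complex by the method of Petyt
\cite{P}, which builds on \cite{BBF,HP}. Our labels come from filling in the puncture,
as in \cite{BrM,Su2,RV}.

Theorems~\ref{thm:average} and~\ref{thm:graphs} are proved in \S\ref{se:Main}. In
\S\ref{se:Examples} we check \eqref{eq:half} for the two graphs above, and deduce
Theorem~\ref{thm:Main} and Corollary~\ref{cor:sep}.

\section{Main Results}\label{se:Main}

In \S\ref{se:Prelim}--\S\ref{se:ProofAverage}, $X$ is an arbitrary finite-dimensional
CAT(0) cube complex with a gauge, and $\kappa=3KL$. We do not assume that $X$ is locally finite.
Surfaces appear from \S\ref{se:Model} on.

\subsection{Preliminaries}\label{se:Prelim}

The following description of a cube complex is classical (see \cite{AOS,Ch}).

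\begin{lemma}\label{lem:basic} Let $x,y,z,w\in X$.
\begin{enumerate}
\item The distance $d(x,y)$ is the size of the symmetric difference of $S(x)$ and $S(y)$.
\item There is a vertex $\mu(x,y,z)$, the median, whose support consists of the
hyperplanes lying in at least two of $S(x),S(y),S(z)$. It lies on a geodesic between any
two of $x,y,z$, it is $1$-Lipschitz in each variable, and $x\wedge y=\mu(e,x,y)$.
\item The map $S$ is an isomorphism from $[e,w]=\{u: u\leq w\}$ onto the lattice of order
ideals of $(S(w),\preceq)$.
\item An antichain in $(S(w),\preceq)$ has at most $D$ elements.
\end{enumerate}
\end{lemma}

\begin{remark}
Take the right-angled Coxeter group generated by $S(w)$, in which crossing hyperplanes
commute. Send $x\leq w$ to the product $h_r\cdots h_1$, where $h_1,\dots,h_r$ are the
successive hyperplanes met by a geodesic from $e$ to $x$. Then $x\leq y$ if and only if the
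parabolic component of $y$ along $S(x)$ is $x$. Thus on each interval our order is
induced by the order of \cite{BHZ}.
\end{remark}

A {\em walk of rank $t$} is a sequence $x_0,\dots,x_m$ of elements of rank $t$ in which
any two consecutive terms have a common upper bound. Consecutive terms may be far apart for
$d$, but not for $\omega$.

\begin{lemma}\label{lem:step} $\ $
\begin{enumerate}
\item If $x,y$ have the same rank and a common upper bound, then $\omega(x,y)\leq 2KL$.
\item Changing the choices in \eqref{eq:F} changes $F_n(x)$ by at most $\kappa$. If
$x\leq w$ and $|x|\geq n$, then $|F_n(x)-F_n(w)|\leq\kappa$.
\item Let $x_0,\dots,x_m$ be a walk and let $i\leq j$. If $u\leq x_i$ or $u\leq x_j$, then
$$\omega(u,\,u\wedge x_i\wedge\dots\wedge x_j)\leq\kappa(j-i).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $S(x)\setminus S(y)$ and $S(y)\setminus S(x)$ have the same size. If it is
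at least $L$, two applications of (G3) give $\omega(x,y)\leq2K$. Otherwise $d(x,y)<2L$
and we use (G1).

(2) Apply (1) and (G1) to the two elements chosen in each rank.

(3) If $v\leq x_{l-1}$, then $(x_l,x_{l-1})$ spans $(v\wedge x_l,v)$. Hence
$\omega(v,v\wedge x_l)\leq 2KL+K\leq\kappa$ by (1) and (G2). Iterating gives the case
$u\leq x_i$. For the other case, reverse the walk.
\end{proof}

\subsection{The connectivity set of a walk}\label{se:Walks}

Fix a walk $x_0,\dots,x_m$ with $m\geq1$, and set
$$
y_i=x_0\wedge x_1\wedge\dots\wedge x_i\qquad(0\leq i\leq m).
$$
Intervals of indices are intervals of integers. A {\em run} of a hyperplane $h$ is a maximal
nonempty interval $I\subseteq[0,m]$ such that $h\in S(x_i)$ for all $i\in I$.

\begin{defin} $\ $
\begin{enumerate}
\item An {\em arc} of the walk is an interval $I\neq[0,m]$ which is a run of every member of
some strand. For each arc we fix one such strand $A_I$, and we call $\lambda(A_I)$ the label
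of $I$.
\item The {\em connectivity set} of a family $\FF$ of arcs is
$C(\FF)=[0,m]\setminus\bigcup_{I\in\FF}I$. The {\em blocks} of $\FF$ are the maximal
intervals contained in $[0,m]\setminus C(\FF)$.
\end{enumerate}
\end{defin}

The connectivity set of a permutation has the same form, with one arc $[j,k-1]$ for each
inversion $(j,k)$. The next lemma is the only place where (G5) is used. A block may contain
many arcs, so it matters that (G5) is an exact equality.

\begin{lemma}\label{lem:blocks}
The inclusion-maximal members of $\FF$ which lie in a given block have the same label.
\end{lemma}

\begin{proof}
These arcs cover the block, and none contains another. List them by increasing left
endpoint. Two consecutive ones $I=[p,q]$ and $I'=[p',q']$ then satisfy
$p<p'\leq q+1\leq q'$. Let $h\in A_I$ and $h'\in A_{I'}$. The support of $x_{p'-1}$ contains
$h$ but not $h'$, and the support of $x_{q+1}$ contains $h'$ but not $h$. So $h$ and $h'$
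are incomparable. Both lie in the support of a common upper bound of $x_q$ and $x_{q+1}$.
Therefore $A_I$ crosses $A_{I'}$, and (G5) applies.
\end{proof}

\begin{lemma}\label{lem:pigeon}
Let $T\subseteq S(x_i)\setminus S(y_m)$ have at least $DLm$ elements. Then some arc
containing $i$ is a run of an element of $T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} (4) and Dilworth's theorem, $T$ contains a chain of $Lm$
hyperplanes. Each of them has one run containing $i$, and this run is not $[0,m]$. If
$h\preceq h'$, the run of $h$ contains the run of $h'$. These runs are therefore nested, with
sizes between $1$ and $m$, so at most $m$ distinct ones occur. One of them is shared by $L$
members of the chain.
\end{proof}

\begin{prop}\label{prop:label}
Suppose that the walk has rank $2n$, that $DLm\leq n$ and that $|y_m|<n$.
\begin{enumerate}
\item All maximal arcs have the same label $\lambda_0$.
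\item If $|y_j|<n$, then $S(x_j)\setminus S(y_j)$ contains a strand with label $\lambda_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\FF$ be the family of all arcs. Each set $S(x_i)\setminus S(y_m)$ has more than $n$
elements, so $C(\FF)=\emptyset$ by Lemma~\ref{lem:pigeon}. Now apply Lemma~\ref{lem:blocks}.

(2) Let $\FF^+$ be the family of arcs not containing $0$. The set $J=\{j:|y_j|<n\}$ is an
interval ending at $m$. For $j\in J$, the set $S(x_j)\setminus S(y_j)$ has more than $n$
elements, and their runs through $j$ do not contain $0$. By Lemma~\ref{lem:pigeon}, $J$ is
disjoint from $C(\FF^+)$. So $J$ lies in the block of $\FF^+$ containing $m$.

The longest arc containing $m$ belongs to $\FF^+$, and it is maximal both in $\FF$ and in
$\FF^+$. By Lemma~\ref{lem:blocks}, all maximal members of $\FF^+$ in this block have label
$\lambda_0$. Given $j\in J$, let $I=[p,q]$ be one of them containing $j$. Then $A_I$ is
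contained in $S(x_j)$. It is disjoint from $S(x_{p-1})$, and hence from $S(y_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:average}}\label{se:ProofAverage}

We keep the notation of \S\ref{se:Walks}. We first show that $\Phi$ is close to the label just
found wherever the sequence $(y_i)$ descends quickly.

\begin{lemma}\label{lem:descent}
Let $i<j$ satisfy $|y_i|-|y_j|\geq L$, and let $A\subseteq S(x_j)\setminus S(y_j)$ be a
strand. If $y_j\leq z\leq y_i$, then
$$|\Phi(z)-\lambda(A)|\leq3\kappa(j-i).$$
\end{lemma}

\begin{proof}
Let $w=x_i\wedge\dots\wedge x_j$. Both $w$ and $y_i$ are below $x_i$, their meet is $y_j$,
and $|S(y_i)\setminus S(w)|\geq L$. Hence $\omega(y_j,w)\leq K$ by (G3). By
Lemma~\ref{lem:step} (3), $\omega(w,x_j)\leq\kappa(j-i)$. So (G4) gives
$$
|\lambda(A)-\Phi(y_j)|\leq\omega(y_j,x_j)+K\leq\kappa(j-i)+2K.
$$
Since $(y_j,y_i)$ spans $(y_j,z)$, conditions (G1), (G2) and Lemma~\ref{lem:step} (3) give
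$$
|\Phi(y_j)-\Phi(z)|\leq\omega(y_j,y_i)+K\leq\kappa(j-i)+K.
$$
Add the two inequalities and use $3K\leq\kappa$.
\end{proof}

\begin{prop}\label{prop:window}
If the walk has rank $2n$ and $DLm\leq n$, then $|F_n(x_0)-F_n(x_m)|\leq18\kappa$.
\end{prop}

\begin{proof}
Put $\rho=|y_m|$. Choose a maximal chain $(z_s)$ of $[e,x_0]$ through all the $y_i$, and a
maximal chain $(z'_s)$ of $[e,x_m]$ through all the elements $x_i\wedge\dots\wedge x_m$.
Both are indexed by rank. Both pass through $y_m$, so we may take $z_s=z'_s$ for
$s\leq\rho$. By Lemma~\ref{lem:step} (2), it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{\rho\leq s<n}|\Phi(z_s)-\Phi(z'_s)|\leq16\kappa n.
\end{equation}
We may assume that $\rho<n$. Let $\lambda_0$ be given by Proposition~\ref{prop:label}.

Suppose first that $\rho+L\leq s<n$. Let $i$ be the last index with $|y_i|\geq s$, and let $j$
be the first index with $|y_j|\leq s-L$. Then $y_j\leq z_s\leq y_i$ and $|y_j|<n$. By
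Proposition~\ref{prop:label} (2) and Lemma~\ref{lem:descent},
$$
|\Phi(z_s)-\lambda_0|\leq3\kappa(j-i)=3\kappa\bigl(1+\#\{l: s-L<|y_l|<s\}\bigr).
$$
The index $l=0$ is never counted, and any other index is counted for fewer than $L$ values of
$s$. So these terms add up to at most $3\kappa(n+Lm)\leq6\kappa n$.

At most $L$ values of $s$ remain. Since $\lambda_0$ is the label of a strand in $S(x_m)$,
conditions (G4) and (G1) give $|\lambda_0-\Phi(e)|\leq2Kn+K$. Also
$|\Phi(z_s)-\Phi(e)|\leq Kn$. So the remaining terms add up to at most $4KLn\leq2\kappa n$.
Altogether,
$$
\sum_{\rho\leq s<n}|\Phi(z_s)-\lambda_0|\leq8\kappa n.
$$
The arcs of the reversed walk are the mirror images of the original arcs, and we may give them
the same strands. Hence the same bound holds for $(z'_s)$, with the same $\lambda_0$. This
proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
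We may assume that $\ell\geq1$. Let $N=\lceil\ell/n\rceil$, and choose vertices
$x=u_0,u_1,\dots,u_N=y$ on the path with $d(u_{i-1},u_i)\leq n$. Then
$|u_{i-1}\wedge u_i|\geq2n$, so there is an element $x_i\leq u_{i-1}\wedge u_i$ of rank $2n$.
As $x_i$ and $x_{i+1}$ are both below $u_i$, the sequence $x_1,\dots,x_N$ is a walk. It has at most
$\ell/n$ steps.

Since $\lfloor n/(DL)\rfloor\geq n/(2DL)$, we can cut this walk into at most $1+2DL\ell/n^2$
walks to which Proposition~\ref{prop:window} applies. Thus
$$
|F_n(x_1)-F_n(x_N)|\leq18\kappa\,(1+2DL\ell/n^2).
$$
Finally $x_1\leq x$ and $x_N\leq y$, and we conclude by Lemma~\ref{lem:step} (2).
\end{proof}

\subsection{A cubical model}\label{se:Model}

Let $\G$ be a twist-free multicurve graph on $\Sigma=\Sigma_{g,1}$ with a base vertex $o$, and
let $G=\Mod(\Sigma)$. There are finitely many orbits of multicurves, so $Go$ is coarsely
dense in $\G$. For a subsurface $U$, let $\CC(U)$ be its curve graph, $\pi_U$ the subsurface
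projection, and $d_U$ the distance between projections. We say that $\partial V$ {\em cuts} $U$
if $\pi_U(\partial V)\neq\emptyset$. If two distinct witnesses are not disjoint, then the boundary
of one of them cuts the other.

In a metric space, we say that $p$ is {\em $E$-between} $u$ and $v$ if
$d(u,p)+d(p,v)\leq d(u,v)+E$. Let $[t]_B$ be $t$ if $t\geq B$, and $0$ otherwise. We use the
following standard facts, where $U,V$ are witnesses and $\alpha,\beta$ are vertices of $\G$.

\begin{enumerate}
\item[(P1)] The graphs $\CC(U)$ are uniformly hyperbolic \cite{MM1}, and the maps
$\pi_U:\G\to\CC(U)$ are uniformly coarsely Lipschitz \cite{MM2,V}.
\item[(P2)] For every large $B$, each of $d_\G(\alpha,\beta)$ and
$\sum_U[d_U(\alpha,\beta)]_B$ is bounded by an affine function of the other. The sum is over
all witnesses. See \cite{MM2} for the pants graph and \cite{V} in general.
\item[(P3)] There is $E_0$ such that, if $\partial V$ cuts $U$ and $d_V(\alpha,\beta)\geq E_0$,
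then each vertex of $\pi_U(\partial V)$ is $E_0$-between any vertex of $\pi_U(\alpha)$ and any vertex of
$\pi_U(\beta)$. This is the bounded geodesic image theorem \cite{MM2} when $V\subset U$, and
Behrstock's inequality \cite{Be} otherwise.
\end{enumerate}

Fix a marking of $\Sigma$, and for $\phi\in G$ let $\pi_U(\phi)$ be the projection of its image
under $\phi$. When $U$ is a witness, this is uniformly close to $\pi_U(\phi o)$. A {\em centre} of
three points of a hyperbolic space is a point uniformly close to all sides of a geodesic triangle on
them. We need four further results.

\begin{enumerate}
\item[(Q1)] There is a map $\ctr:G^3\to G$ such that $\pi_U(\ctr(\phi_1,\phi_2,\phi_3))$ is a
centre of $\pi_U(\phi_1)$, $\pi_U(\phi_2)$, $\pi_U(\phi_3)$, uniformly in $U$ \cite{BeM}.
\item[(Q2)] The connected essential subsurfaces other than pairs of pants fall into finitely
many families $\mathbf Y_i$ of pairwise overlapping subsurfaces, each inside one $G$-orbit. Given
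$B$, there are $B'\geq B$, geodesic hyperbolic spaces $Z_i$ of finite asymptotic dimension (the
quasi-trees of curve graphs) and maps $\psi_i:G\to Z_i$ with the following property. Up to
multiplicative and additive constants, $d(\psi_i\phi,\psi_i\phi')$ is at least
$\sum_{U\in\mathbf Y_i}[d_U(\phi,\phi')]_{B'}$ and at most
$\sum_{U\in\mathbf Y_i}[d_U(\phi,\phi')]_{B}$. See \cite[\S\S4--5]{BBF}, which uses \cite{BF}.
\item[(Q3)] For large $B$, these maps are quasimedian, that is,
$\psi_i(\ctr(\phi_1,\phi_2,\phi_3))$ is a centre of $\psi_i\phi_1$, $\psi_i\phi_2$, $\psi_i\phi_3$
\cite{HP}.
\item[(Q4)] A geodesic hyperbolic space of finite asymptotic dimension is quasi-isometric to a
finite-dimensional CAT(0) cube complex \cite{P}.
\end{enumerate}

Petyt \cite{P} combines these results to obtain a cubical model of $G$. We repeat his argument,
keeping only the families made of witnesses. The next lemma is also known (see \cite{Bo,HP}). We
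include a proof in terms of supports.

\begin{lemma}\label{lem:closure}
Let $Q$ be the vertex set of a CAT(0) cube complex of finite dimension $D$. Let $M\subseteq Q$ be
nonempty and span a connected subgraph, and suppose that $\mu(M,M,M)$ lies in a bounded
neighbourhood of $M$. Then the closure $X$ of $M$ under medians lies in a bounded neighbourhood of
$M$. With the induced metric, $X$ is the vertex set of a CAT(0) cube complex of dimension at most $D$.
\end{lemma}

\begin{proof}
Set $M_0=M$ and $M_{k+1}=\mu(M_k,M_k,M_k)$. Since $\mu$ is $1$-Lipschitz in each variable, each
$M_k$ is connected and lies in a bounded neighbourhood of $M$. We claim that $X=M_{2D}$.

Take a base vertex in $M$, and let $x\in X$. A union of two half-spaces is closed under medians.
Hence any two half-spaces containing $x$ have a common point in $M$. For $h\in S(x)$, let $x_h$ be
the meet of the nonempty set $M_h=\{a\in M:h\in S(a)\}$. It follows that
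$h\in S(x_h)\subseteq S(x)$.

Fix $a_0\in M_h$. The set $S(a_0)\setminus S(x_h)$ has at most $D$ minimal elements, and each is
missing from the support of some member of $M_h$. So $x_h$ is a meet of at most $D+1$ elements of
$M$, and $x_h\in M_D$.

Now $x$ is the join of the $x_h$ over the maximal $h\in S(x)$, of which there are at most $D$. We
have $x_h\vee x_{h'}=\mu(x_h,x_{h'},a)$ for any $a\in M_h\cap M_{h'}$. For $k\geq3$, a join of $k$
elements is the median of three joins of $k-1$ of them. Therefore $x\in M_{2D}$, as claimed.

Given distinct $x,y\in X$, apply $\mu(x,y,\cdot)$ to a path in $X$ from $x$ to $y$. The first
vertex of the image other than $x$ is a neighbour of $x$ in $X$ which is closer to $y$. By
induction, $X$ spans an isometric subgraph of $Q$. It is therefore a median graph, that is, the
$1$-skeleton of a CAT(0) cube complex \cite{Ch}, and its cubes are cubes of $Q$.
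\end{proof}

\begin{prop}\label{prop:model}
There are a finite-dimensional CAT(0) cube complex with vertex set $X$, a quasi-isometry
$q:X\to\G$ and an integer $E\geq1$ with the following property. For $x\in X$ and a witness $U$,
choose a vertex $x_U$ of $\pi_U(q(x))$. If $z$ lies on a geodesic from $x$ to $y$, then $z_U$ is
$E$-between $x_U$ and $y_U$.
\end{prop}

\begin{proof}
Each family $\mathbf Y_i$ either consists of witnesses or contains none. For each family of the first
kind, compose $\psi_i$ with a quasi-isometry from $Z_i$ to a cube complex $Q_i$, as in (Q4). Let $Q$ be
the product of these $Q_i$, and let $\psi:G\to Q$ be the resulting map.

By (Q2) and (P2), $d(\psi\phi,\psi\phi')$ agrees with $d_\G(\phi o,\phi'o)$ up to multiplicative and
additive constants. A quasi-isometry of hyperbolic spaces coarsely preserves centres, and the
median of three vertices of $Q_i$ is a centre. So, by (Q3), $\psi(\ctr(\phi_1,\phi_2,\phi_3))$ is
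uniformly close to $\mu(\psi\phi_1,\psi\phi_2,\psi\phi_3)$. Hence Lemma~\ref{lem:closure} applies to a
large enough neighbourhood $M$ of $\psi(G)$. Let $X$ be its closure under medians.

For $x\in X$, choose $\phi_x\in G$ with $\psi\phi_x$ uniformly close to $x$, and set
$q(x)=\phi_xo$. This is a quasi-isometry. If $z$ lies on a geodesic from $x$ to $y$, then
$z=\mu(x,y,z)$, so $q(z)$ is uniformly close to $\ctr(\phi_x,\phi_y,\phi_z)\,o$. By (P1) and (Q1),
$z_U$ is uniformly close to a geodesic from $x_U$ to $y_U$.
\end{proof}

\subsection{Labels and proof of Theorem~\ref{thm:graphs}}\label{se:Labels}

Let $X$ and $q$ be as in Proposition~\ref{prop:model}. Fix a quasi-inverse $\iota:\G\to X$ of $q$,
and take $e=\iota(o)$ as base vertex. For $x,y\in X$, let $d_U(x,y)$ be the distance from $x_U$ to
$y_U$. Enlarge $E$ so that $E\geq E_0$, so that $d_U(x,y)\leq E\,d(x,y)$, and so that Gromov
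products in each $\CC(U)$ satisfy
\begin{equation}\label{eq:hyp}
(u|w)_p\geq\min\{(u|v)_p,(v|w)_p\}-E.
\end{equation}
By (P2), we may fix an integer $L\geq1$ such that
\begin{equation}\label{eq:L}
d(a,b)\geq L\quad\Longrightarrow\quad d_U(a,b)\geq9E\hbox{ for some witness }U.
\end{equation}

\begin{lemma}\label{lem:span}
Suppose that $(x,y)$ spans $(a,b)$ and that $d_U(a,b)>2E$. Then
$$
d_U(x,y)\geq d_U(x,a)+d_U(a,b)+d_U(b,y)-4E.
$$
In particular, $a_U$ is $4E$-between $x_U$ and $y_U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} (1), $a$ lies on a geodesic from $x$ to $b$, and $b$ lies on a geodesic
from $a$ to $y$. We compute in $\CC(U)$. Proposition~\ref{prop:model} gives $(x|b)_a\leq E/2$ and
$(y|b)_a\geq d_U(a,b)-E/2>3E/2$. Then \eqref{eq:hyp} forces $(x|y)_a\leq3E/2$, that is,
$d_U(x,y)\geq d_U(x,a)+d_U(a,y)-3E$. Finally, $d_U(a,y)\geq d_U(a,b)+d_U(b,y)-E$.
\end{proof}

The next lemma is a form of the familiar fact that flat rectangles come from disjoint subsurfaces.

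\begin{lemma}\label{lem:disjoint}
Let $a\leq b\leq w$ and $a'\leq b'\leq w$, with $b\wedge b'\leq a$ and $b\wedge b'\leq a'$. If $U,V$
are witnesses with $d_U(a,b)\geq9E$ and $d_V(a',b')\geq9E$, then $U$ and $V$ are disjoint.
\end{lemma}

\begin{proof}
Suppose not. By symmetry we may assume that $U=V$ or that $\partial V$ cuts $U$.

Both $(e,b')$ and $(b,w)$ span $(a',b')$. We claim that some $p\in\CC(U)$ is $4E$-between $e_U$ and
$b'_U$, and also $4E$-between $b_U$ and $w_U$. If $U=V$, Lemma~\ref{lem:span} allows us to take $p=a'_U$.
Otherwise that lemma gives $d_V(e,b')\geq 5E$ and $d_V(b,w)\geq5E$, and by (P3) we may take
$p\in\pi_U(\partial V)$. The triangle inequality through $p$ now yields
$$
d_U(e,b)+d_U(b',w)\leq d_U(e,b')+d_U(b,w)+8E.
$$
On the other hand, both $(e,b)$ and $(b',w)$ span $(a,b)$. By Lemma~\ref{lem:span},
\begin{align*}
d_U(e,b)+d_U(b',w)&\geq d_U(e,a)+d_U(b',a)+2d_U(a,b)+d_U(b,w)-8E\\
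&\geq d_U(e,b')+d_U(b,w)+10E.
\end{align*}
This is a contradiction.
\end{proof}

Since $\Sigma$ has only one puncture, its essential curves remain essential in $\bar\Sigma$. So
filling in the puncture defines an equivariant $1$-Lipschitz map $\CC(\Sigma)\to\CC(\bar\Sigma)$.
From now on we assume \eqref{eq:half}.

\begin{lemma}\label{lem:curve}
One can choose a component $c(U)$ of $\partial U$ for each witness $U\neq\Sigma$, in such a way that
$\overline{c(U)}=\overline{c(V)}$ in $\CC(\bar\Sigma)$ whenever $U$ and $V$ are disjoint.
\end{lemma}

\begin{proof}
Let $\sigma(U)$ be the set of isotopy classes of boundary curves of the non-annular components of
$\bar\Sigma\setminus\bar U$. Suppose that $U$ and $V$ are disjoint witnesses. No component of
$\bar\Sigma\setminus(\bar U\cup\bar V)$ is a disc, and by \eqref{eq:half} the sum of their Euler
characteristics is
$$
2-2g-\chi(\bar U)-\chi(\bar V)\geq0.
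$$
So all of them are annuli. Thus the only non-annular component of $\bar\Sigma\setminus\bar U$ is the one
containing $\bar V$, and $\sigma(U)$ consists of the cores of the annuli joining $\bar U$ to $\bar V$.
This description is symmetric, so $\sigma(U)=\sigma(V)\neq\emptyset$.

Fix a total order on the curves of $\bar\Sigma$. If $\sigma(U)\neq\emptyset$, choose $c(U)$ so that
$\overline{c(U)}$ is its least element. Otherwise choose $c(U)$ arbitrarily.
\end{proof}

\begin{prop}\label{prop:gauge}
Let $\varphi:\CC(\bar\Sigma)\to\mathbb R$ be $1$-Lipschitz. Then $\omega=d_\Sigma$ and
$\Phi(x)=\varphi(\overline{x_\Sigma})$ are part of a gauge on $X$, with $K=9E$ and $L$ as in
\eqref{eq:L}.
\end{prop}

\begin{proof}
Condition (G1) is clear, and (G2) follows from Lemma~\ref{lem:span}.

Let $x,y$ be as in (G3). By \eqref{eq:L}, there is a witness $V$ with $d_V(x\wedge y,y)\geq9E$. It
is not disjoint from the witness $\Sigma$. Lemma~\ref{lem:disjoint}, with $a=a'=x\wedge y$, $b=x$ and
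$b'=y$, shows that $d_\Sigma(x\wedge y,x)<9E$. This is (G3).

We now define the labels. Let $A$ be a strand with least element $h_1$ and greatest element $h_L$. By
Lemma~\ref{lem:basic} (3), there are vertices $a\leq b$ with
$$
S(b)=\{h:h\preceq h_L\},\qquad S(b)\setminus S(a)=\{h:h_1\preceq h\preceq h_L\}.
$$
Since $d(a,b)\geq L$, we can fix a witness $U$ with $d_U(a,b)\geq9E$. Set $c_A=a_\Sigma$ if $U=\Sigma$,
and $c_A=c(U)$ otherwise. Define
$$
\lambda(A)=\varphi(\overline{c_A}).
$$

Suppose that $A\subseteq S(y)\setminus S(x)$. Supports are order ideals, so $(x,y)$ spans $(a,b)$. By
Lemma~\ref{lem:span}, together with (P3) when $U\neq\Sigma$, the curve $c_A$ is $4E$-between
$x_\Sigma$ and $y_\Sigma$. Its distance from $x_\Sigma$ is thus at most $\omega(x,y)+4E$, which gives
(G4).

Finally, let $A'$ be a strand crossing $A$, with corresponding data $h'_1,h'_L,a',b',U'$. As $h_L$ and
$h'_L$ lie in a common support, $b$ and $b'$ have a common upper bound. As $h_1\not\preceq h'_L$, no
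element of $S(b)\setminus S(a)$ lies in $S(b')$, so $b\wedge b'\leq a$. Likewise $b\wedge b'\leq a'$. By
Lemma~\ref{lem:disjoint}, $U$ and $U'$ are disjoint. Lemma~\ref{lem:curve} then gives
$\lambda(A)=\lambda(A')$, which is (G5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
(1) Let $c$ be a curve of $o$. Since $\bar f$ is pseudo-Anosov, there is $\tau>0$ such that
$\bar f^i\bar c$ and $\bar f^j\bar c$ are at distance at least $\tau|i-j|$ in $\CC(\bar\Sigma)$
\cite{MM1}. It follows that $j\mapsto f^jc$ is a quasi-geodesic in $\CC(\Sigma)$. Let $\varphi$ be the
distance to the set $\{\bar f^j\bar c:j\leq0\}$, and take the gauge of Proposition~\ref{prop:gauge}.
Below, $O(1)$ denotes a quantity bounded independently of $j$, $k$, $s$ and $r$.

Set $v_j=\iota(f^jo)$, so that $v_0=e$. The curve $(v_j)_\Sigma$ is uniformly close to $f^jc$. Hence
\begin{equation}\label{eq:axis}
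\Phi(v_j)\geq\tau j-O(1)\quad\hbox{and}\quad\Phi(v_{-j})=O(1)\qquad(j\geq0).
\end{equation}
Choose $R\geq1$ such that $d(v_j,v_{j+1})\leq R$ for all $j$, such that $\iota$ sends adjacent vertices to
vertices at distance at most $R$, and such that $|\iota(\alpha)|\geq d_\G(o,\alpha)/R-R$ for all $\alpha$.

Consider a path of length $\ell$ as in the statement. Its image under $\iota$ can be completed to an edge
path from $v_{-k}$ to $v_k$, of length at most $R\ell$, whose vertices have rank at least $r/R-2R$. Let
$n=\lfloor r/(4R)\rfloor$. For large $r$ we have $n\geq DL$ and $r/R-2R\geq3n$, so
Theorem~\ref{thm:average} gives
\begin{equation}\label{eq:upper}
F_n(v_k)-F_n(v_{-k})\leq20\kappa+36\kappa DLR\,\frac{\ell}{n^2}.
\end{equation}

We now bound the left side from below. For $0\leq j\leq k$, let $w_j=v_j\wedge v_k=\mu(e,v_j,v_k)$. This
vertex lies on a geodesic from $e$ to $v_j$ and on a geodesic from $v_j$ to $v_k$. Adding the two
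inequalities of Proposition~\ref{prop:model} and using the triangle inequality, we get
$$
2\,\omega(w_j,v_j)\leq\omega(e,v_j)+\omega(v_j,v_k)-\omega(e,v_k)+2E.
$$
The right side is $O(1)$, by the stability of quasi-geodesics in $\CC(\Sigma)$. So
$\Phi(w_j)=\Phi(v_j)+O(1)$.

We have $w_0=e$, $w_k=v_k$ and $d(w_j,w_{j+1})\leq R$. Given $0\leq s<n$, let $j$ be the first index with
$|w_j|\geq s$. Then $j\geq s/R$ and $|w_j|\leq s+R$. Any $z_s\leq w_j$ of rank $s$ is therefore below
$v_k$ and satisfies
$$
\Phi(z_s)=\Phi(v_j)+O(1)\geq\tau s/R-O(1),
$$
by \eqref{eq:axis}. Averaging over $s$ and using Lemma~\ref{lem:step} (2), we obtain
$F_n(v_k)\geq\tau n/(2R)-O(1)$. The same argument with $v_{-j}$ in place of $v_j$ gives
$F_n(v_{-k})=O(1)$. Now \eqref{eq:upper} becomes
$$
\frac{\tau n}{2R}-O(1)\leq36\kappa DLR\,\frac{\ell}{n^2}.
$$
Hence $\ell\geq\varepsilon r^3$ for some $\varepsilon>0$ and all large $r$.

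(2) A class $f$ as in (1) exists, because $\Mod(\Sigma)\to\Mod(\bar\Sigma)$ is onto. By (P1), the orbit
$j\mapsto f^jo$ is a quasi-geodesic in $\G$. Given a geodesic space quasi-isometric to $\G$, take for the
three points in \eqref{eq:div} the images of $f^{-k}o$, $f^ko$ and $o$, the last being the centre of the
ball. We may choose $k$ proportional to $r$. For large $r$, the radius of the ball is then at least a
positive multiple of $r$. A path of length $\ell$ avoiding it yields a path in $\G$ from $f^{-k}o$ to
$f^ko$, of length $O(\ell+1)$, whose distance from $o$ is at least a positive multiple of $r$. The result
follows from (1).
\end{proof}

\section{Examples: pants decompositions and separating curves}\label{se:Examples}

\subsection{$\G=\PP(\Sigma_{2,1})$}

The vertices of the pants graph are the pants decompositions, and its edges are the elementary moves. It is
a twist-free multicurve graph. Its witnesses are the connected essential subsurfaces other than annuli and
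pairs of pants \cite{MM2,V}.

\begin{prop}\label{prop:pants}
The graph $\PP(\Sigma_{2,1})$ satisfies \eqref{eq:half}.
\end{prop}

\begin{proof}
Let $U$ be a witness. If $U$ does not contain the puncture, then $\chi(\bar U)=\chi(U)\leq-1$. Suppose that
$U$ contains the puncture. If $\chi(U)=-1$, then $U$ is a pair of pants or a punctured torus without
boundary, and both are impossible. So $\chi(U)\leq-2$ and $\chi(\bar U)=\chi(U)+1\leq-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The space $\T_{2,1}$ is quasi-isometric to $\PP(\Sigma_{2,1})$ \cite{Br}. By Proposition~\ref{prop:pants} and
Theorem~\ref{thm:graphs} (2), its divergence is at least cubic. It is at most cubic by
\cite[\S4]{BD} (see also \cite{Su1}).
\end{proof}

\subsection{$\G=\Sep(\Sigma_{g,1})$}

For $g\geq3$, let $\Sep(\Sigma_{g,1})$ be the subgraph of the curve graph induced by the separating curves.
It is connected, and it is a twist-free multicurve graph \cite{V}.

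\begin{prop}\label{prop:sep}
For $g\geq3$, the graph $\Sep(\Sigma_{g,1})$ satisfies \eqref{eq:half}.
\end{prop}

\begin{proof}
The case $U=\Sigma$ is clear. Let $U\neq\Sigma$ be a witness of genus $g'$, with $b$ boundary curves and
$k\geq1$ complementary components. These components are planar. Otherwise one of them would contain a
one-holed torus, whose boundary would be a separating curve missing $U$. Therefore $g=g'+b-k$, and
$$
\chi(\bar U)=2-2g'-b=2-g-g'-k\leq1-g.
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
The lower bound follows from Proposition~\ref{prop:sep} and Theorem~\ref{thm:graphs}. By
\cite[Corollary 4.17]{BD}, a space which is strongly thick of order at most one has at most quadratic
divergence for $\delta<1/54$.
\end{proof}

\end{document}
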